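\documentclass[11pt,a4paper,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,includeheadfoot,total={6in,8.8in}]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\prob}{\xrightarrow{\mathbb{P}}}
\newcommand{\dist}{\xrightarrow{\mathcal{L}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of Universality of Load Balancing Schemes\\ on Diffusion Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ exponential servers in parallel in the Halfin-Whitt regime, under the JIQ($d$) policy: a task goes to an idle server when one exists, and otherwise to the shortest of $d$ sampled queues. Mukherjee, Borst, van Leeuwaarden and Whiting showed that the diffusion limit is the same for all $d$, by reducing the problem through stochastic comparisons to the limit theorem of Eschenfeldt and Gamarnik for Join-the-Shortest-Queue. We give a short proof that uses neither the comparisons nor that theorem. The scaled occupancy state is a Lipschitz function of a policy-independent random walk plus an error, and the error is controlled by Doob's inequality and a birthday bound.
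\end{abstract}

\section{Introduction}

In this paper we give a direct proof that a large family of load balancing schemes share one many-server diffusion limit. The setting is that of $N$ identical servers, each with its own queue, and a dispatcher that must place every task at the moment it arrives. The question behind the result is how much the dispatcher needs to know about the queues.

The Join-the-Shortest-Queue (JSQ) policy uses all the queue lengths, and is optimal for exponential service times \cite{Winston77}. The Join-the-Idle-Queue (JIQ) policy \cite{LXKGLG11,S15} only needs to know which servers are idle, and picks a server at random when none is. The JIQ($d$) policies interpolate between the two: in the absence of idle servers they pick the shortest of $d$ randomly sampled queues.

We work in the Halfin-Whitt regime \cite{HW81}, where the spare capacity is of order $\sqrt N$. Eschenfeldt \& Gamarnik \cite{EG18} proved that under JSQ the scaled occupancy state converges to a two-dimensional reflected diffusion. Mukherjee \emph{et al.}~\cite{MBLW16} extended this to every JIQ($d$) policy. Their proof couples several systems with different policies and buffer sizes, orders their occupancy states, and then invokes the result for JSQ. The survey \cite[Section~7.2]{BBLM22} follows the same route.

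Several later papers treat related problems by other methods. Bhamidi \emph{et al.}~\cite{BBD22} use martingale estimates and reflection maps for power-of-$d$ policies with growing $d$, which do not give priority to idle servers. B\"uke \emph{et al.}~\cite{BMT26} handle heterogeneous servers by means of measure-valued processes and auxiliary bounding systems. You \cite{You26} considers all Markovian policies that prefer idle servers and otherwise do no worse than uniform assignment. For infinite buffers he obtains stationary limits, and also the process limit when the initial law is at most a constant multiple of the stationary law.

Here we prove the theorem of \cite{MBLW16} for all the policies, buffer sizes and initial states that it covers, using only textbook facts. We analyze a single system, and JSQ is just one of the cases covered. Two observations make the argument short. First, if we count potential service completions instead of actual ones, all the Brownian noise comes from the difference of two Poisson processes. Second, the tasks that join a server with two or more tasks can be counted like coincidences in the birthday problem. A crude form of this count suffices, so that no preliminary fluid limit or tightness result for the queues is needed.

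Section~\ref{sec:model} introduces the model and states the theorem. Section~\ref{sec:rep} expresses the occupancy state through a deterministic Lipschitz map, and relates the method to earlier work. Section~\ref{sec:conv} proves the convergence, and Section~\ref{sec:conclusion} concludes.

\section{Model description}\label{sec:model}

Tasks arrive according to a Poisson process of rate $\lambda_N=N-\beta\sqrt N$, where $\beta>0$, and each is assigned at once to one of $N$ servers. Service times are independent and exponential with mean one. A server can hold $b$ tasks, where $2\le b\le\infty$, and a task assigned to a full server is lost. Let $Q_i(t)$ be the number of servers holding at least $i$ tasks at time $t$, so that $Q_i\equiv0$ for $i>b$, and put
\[
X_1^N=\frac{Q_1-N}{\sqrt N},\qquad X_i^N=\frac{Q_i}{\sqrt N}\quad(i\ge2).
\]

Call a non-anticipating policy \emph{admissible} if it has the following two properties.
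\begin{itemize}
\item[(A1)] A task that finds at least one idle server is assigned to an idle server.
\item[(A2)] If a task arrives at time $t$ and finds no idle server, then, given the past, it is assigned to a server holding two or more tasks with probability at most $Q_2(t-)/N$.
\end{itemize}
The JIQ($d$) policy is admissible for every $1\le d\le N$. Indeed, the shortest sampled queue can hold two or more tasks only if the first sampled queue does, and the latter event has probability $Q_2(t-)/N$. The same reasoning covers the wider class $\Pi(N,d_1,\dots,d_{b-1})$ of \cite{MBLW16}, in which the sample size depends on the current minimum queue length. Both the policy and $b$ may vary with $N$.

We write $D^k$ for the space of right-continuous functions $[0,\infty)\to\mathbb R^k$ with left limits, with the Skorokhod $J_1$ topology. We use $|\cdot|$ for the $\ell^1$ norm on $\mathbb R^k$, and set $\|x\|_t=\sup_{s\le t}|x(s)|$. The arrows $\dist$ and $\prob$ stand for convergence in distribution and in probability as $N\to\infty$.

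\begin{theorem}\label{th:main}
Consider any sequence of admissible policies, and suppose that
\[
(X_1^N(0),X_2^N(0))\dist(X_1(0),X_2(0))\quad\text{and}\quad X_3^N(0)\prob0 .
\]
Then $\sup_{i\ge3}\|X_i^N\|_T\prob0$ for every $T>0$, and $(X_1^N,X_2^N)\dist(X_1,X_2)$ in $D^2$. Here $(X_1,X_2,U)$ is the unique solution in $D^3$ of
\begin{equation}\label{eq:limit}
\begin{split}
X_1(t)&=X_1(0)+\sqrt2\,W(t)-\beta t+\int_0^t\bigl(X_2(s)-X_1(s)\bigr)\,ds-U(t),\\
X_2(t)&=X_2(0)-\int_0^tX_2(s)\,ds+U(t),
\end{split}
\end{equation}
subject to
\begin{equation}\label{eq:side}
X_1\le0,\qquad U\text{ is non-decreasing},\qquad U(0)=0,\qquad\int_0^\infty\ind_{[X_1(t)<0]}\,dU(t)=0,
\end{equation}
and $W$ is a standard Brownian motion independent of $(X_1(0),X_2(0))$.
\end{theorem}

For JIQ($d$) this is \cite[Theorem~1]{MBLW16}, where the constraint $X_1\le0$ is implicit.

\begin{remark}
In \cite{MBLW16} the initial condition is written one coordinate at a time. Since $0\le X_i^N\le X_3^N$ for $i\ge3$, the conditions on those coordinates amount to $X_3^N(0)\prob0$. The convergence of the first two coordinates has to be understood jointly, because the law of the solution of \eqref{eq:limit} depends on their joint law. If they only converge separately, the pair is still tight. The theorem then applies along every subsequence on which the pair converges, and the policy-independent approximation \eqref{eq:approx} below holds along the whole sequence.
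\end{remark}

\section{Reflection and pathwise representation}\label{sec:rep}

In this section we first solve the limit equations for an arbitrary input path. We then show that, for each fixed $N$, the queueing system satisfies these same equations with a suitable input.

\subsection{The deterministic equations}\label{subsec:det}

For $v\in D^1$ write $\bar v(t)=\sup_{s\le t}\max\{v(s),0\}$. Skorokhod's lemma \cite[Theorem~6.1]{CY01} states that if $v(0)\le0$, then $u=\bar v$ is the one and only $u\in D^1$ for which \eqref{eq:side} holds with $(v-u,u)$ in place of $(X_1,U)$.

Given $y=(y_1,y_2)\in D^2$ and $z=(x_1,x_2,u)\in D^3$, define
\begin{gather*}
v_1(t)=y_1(t)+\int_0^t\bigl(x_2(s)-x_1(s)\bigr)\,ds,\qquad v_2(t)=y_2(t)-\int_0^tx_2(s)\,ds,\\
F(z,y)=(v_1-\bar v_1,\ v_2+\bar v_1,\ \bar v_1).
\end{gather*}
When $y_1(0)\le0$, Skorokhod's lemma shows that the equation $z=F(z,y)$ is equivalent to
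\begin{equation}\label{eq:det}
x_1=v_1-u,\qquad x_2=v_2+u,\qquad(x_1,u)\text{ satisfies \eqref{eq:side}}.
\end{equation}

\begin{proposition}\label{prop:map}
For each $y\in D^2$ the equation $z=F(z,y)$ has a unique solution $\Phi(y)\in D^3$. The map $\Phi$ is measurable, $\Phi(0)=0$, and for all $y,y'\in D^2$ and $t\ge0$,
\begin{equation}\label{eq:lip}
\|\Phi(y)-\Phi(y')\|_t\le5e^{5t}\,\|y-y'\|_t .
\end{equation}
\end{proposition}

\begin{proof}
Replacing $(z,y)$ by $(z',y')$ changes each of $v_1$, $v_2$ and $\bar v_1$ on $[0,t]$ by at most $\|y-y'\|_t+\int_0^t\|z-z'\|_s\,ds$. Hence
\begin{equation}\label{eq:F}
\|F(z,y)-F(z',y')\|_t\le5\|y-y'\|_t+5\int_0^t\|z-z'\|_s\,ds .
\end{equation}
The Picard iterates $z^0=0$, $z^{n+1}=F(z^n,y)$ therefore satisfy $\|z^{n+1}-z^n\|_t\le\|z^1\|_t(5t)^n/n!$, and converge locally uniformly to a solution. Each iterate is measurable in $y$ and vanishes when $y=0$, so the same holds for the limit. Gronwall's inequality applied to \eqref{eq:F} gives both uniqueness and \eqref{eq:lip}.
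\end{proof}

In particular, \eqref{eq:limit}--\eqref{eq:side} has the unique solution $(X_1,X_2,U)=\Phi(Y)$, where
\[
Y(t)=\bigl(X_1(0)+\sqrt2\,W(t)-\beta t,\ X_2(0)\bigr).
\]

\subsection{The clock construction}\label{subsec:clock}

Give each server a unit-rate Poisson clock that runs at all times. At a tick the server completes a task if it has one, and otherwise nothing happens. Let $S(t)$ be the total number of ticks and $A(t)$ the number of arrivals in $(0,t]$. Then $S$ and $A$ are Poisson processes of rates $N$ and $\lambda_N$, independent of each other and of the initial state. We use the filtration generated by the initial state, the arrivals, the clocks and the assignments. Ticks at idle servers have no influence on the dispatcher, so (A2) holds with respect to this filtration.

Call an arrival a \emph{collision} if it is assigned to a server holding two or more tasks, whether or not it is then lost. We count four kinds of events in $(0,t]$:
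\begin{center}
\begin{tabular}{ll}
$K(t)$: & arrivals that find no idle server,\\
$R(t)$: & collisions,\\
$C_1(t)$: & ticks at servers that do not hold exactly one task,\\
$C_2(t)$: & ticks at servers that hold exactly two tasks.
\end{tabular}
\end{center}
By (A1), exactly $A-K$ tasks join an idle server and exactly $K-R$ join a server with one task. Therefore
\begin{equation}\label{eq:balance}
\begin{split}
Q_1&=Q_1(0)+(A-K)-(S-C_1),\\
Q_2&=Q_2(0)+(K-R)-C_2,\\
Q_3&\le Q_3(0)+R.
\end{split}
\end{equation}
The counting processes $C_1$ and $C_2$ have the bounded intensities $N-Q_1+Q_2$ and $Q_2-Q_3$. Thus
\begin{equation}\label{eq:mart}
M_1(t)=C_1(t)-\int_0^t(N-Q_1+Q_2)\,ds,\qquad M_2(t)=C_2(t)-\int_0^t(Q_2-Q_3)\,ds
\end{equation}
are square-integrable martingales, and their predictable quadratic variations are the two integrals in \eqref{eq:mart}; see for instance \cite[Section~3]{PTW07}. Define the scaled state, the driving walk and the error by
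\begin{align*}
Z^N(t)&=\Bigl(X_1^N(t),\ X_2^N(t),\ \frac{K(t)}{\sqrt N}\Bigr),\\
Y^N(t)&=\Bigl(X_1^N(0)+\frac{A(t)-S(t)}{\sqrt N},\ X_2^N(0)\Bigr),\\
\varepsilon^N(t)&=\frac1{\sqrt N}\Bigl(M_1(t),\ \int_0^tQ_3(s)\,ds-R(t)-M_2(t)\Bigr).
\end{align*}

\begin{proposition}\label{prop:rep}
Almost surely, $Z^N=\Phi(Y^N+\varepsilon^N)$.
\end{proposition}

\begin{proof}
Substitute \eqref{eq:mart} into the first two lines of \eqref{eq:balance} and divide by $\sqrt N$. This gives the two equations in \eqref{eq:det} with $z=Z^N$ and $y=Y^N+\varepsilon^N$, where $y_1(0)=X_1^N(0)\le0$. Condition \eqref{eq:side} holds because $Q_1\le N$ and the counting process $K$ jumps only at times $t$ with $Q_1(t)=N$.
\end{proof}

\subsection{Discussion}

Writing a many-server queue as a continuous function of its noise is a standard method, surveyed by Pang \emph{et al.}~\cite{PTW07}. Proposition~\ref{prop:map} is essentially the one-barrier case of \cite[Lemma~1]{EG18}, and it is pointed out in \cite{BMT26} that the fixed-point argument can be applied directly to the system equations. The clocks are the usual uniformization device, which also underlies the coupling in \cite{MBLW16}. Conditions (A1) and (A2) are those of \cite[Assumption~1]{You26}, with the comparison to uniform assignment imposed at level two only. The insight that collisions are rare comes from \cite[Section~4]{MBLW16}, where they are the losses of a JIQ system with $b=2$; see also \cite[Section~7.2]{BBLM22}. Finally, we shall estimate errors up to an exit time and then use the estimate to rule out the exit, as is customary for fluid limits \cite{DN08}.

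The simplification lies in how these ingredients are combined, and it has three sources. First, in \cite{MBLW16} the losses are bounded through a comparison with JSQ, and further comparisons transfer the bound to other policies and buffer sizes. We count the collisions in the given system, which removes the ordering results and all auxiliary systems. Second, the JSQ limit on which \cite{MBLW16} relies is proved in \cite{EG18} through a truncated system with a second reflecting barrier. Here the inequality $Q_3\le Q_3(0)+R$ disposes of all higher levels at once. Third, actual departures have a state-dependent intensity, whose asymptotics must be found before a central limit theorem can be applied. The walk $A-S$ has constant rates, and the martingales $M_1$ and $M_2$ that remain only need to be bounded.

\section{Convergence on diffusion scale}\label{sec:conv}

We now show that $\varepsilon^N$ may be dropped from Proposition~\ref{prop:rep}, and pass to the limit in $\Phi(Y^N)$.

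\begin{proof}[Proof of Theorem~\ref{th:main}]
For a unit-rate Poisson process $P$, the process $(P(rt)-rt)/\sqrt r$ converges in distribution to standard Brownian motion as $r\to\infty$. Since
\[
\frac{A(t)-S(t)}{\sqrt N}=\frac{A(t)-\lambda_Nt}{\sqrt N}-\frac{S(t)-Nt}{\sqrt N}-\beta t,
\]
and $A$, $S$ and the initial state are independent, we have $Y^N\dist Y$. Convergence in $D^2$ to a continuous path is locally uniform, so by \eqref{eq:lip} the map $\Phi$ is continuous at every continuous path. The continuous mapping theorem gives
\begin{equation}\label{eq:cmt}
\Phi(Y^N)\dist\Phi(Y)=(X_1,X_2,U).
\end{equation}

Fix $T>0$ and let $\tau=T\wedge\inf\{t\ge0:|Z^N(t)|\ge N^{1/6}\}$. In unscaled terms,
\begin{equation}\label{eq:before}
\bigl(N-Q_1(t)\bigr)+Q_2(t)+K(t)<N^{2/3}\qquad\text{for }t<\tau .
\end{equation}
We need one estimate, whose proof follows the present one.

\begin{lemma}\label{lem:error}
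$\E\bigl[\|M_1\|_\tau+\|M_2\|_\tau+R(\tau)\bigr]\le(4\sqrt T+2)\,N^{1/3}$.
\end{lemma}

The lemma and the last line of \eqref{eq:balance} yield
\begin{equation}\label{eq:small}
\begin{split}
\|X_3^N\|_\tau&\le X_3^N(0)+\frac{R(\tau)}{\sqrt N}\prob0,\\
\|\varepsilon^N\|_\tau&\le\frac{\|M_1\|_\tau+\|M_2\|_\tau+R(\tau)}{\sqrt N}+T\|X_3^N\|_\tau\prob0 .
\end{split}
\end{equation}
On the event $\{\tau<T\}$, right-continuity and Propositions~\ref{prop:map} and~\ref{prop:rep} give
\[
N^{1/6}\le|Z^N(\tau)|\le5e^{5T}\bigl(\|Y^N\|_T+\|\varepsilon^N\|_\tau\bigr).
\]
The right-hand side is tight, so $\mathbb P(\tau<T)\to0$. Consequently \eqref{eq:small} holds with $T$ in place of $\tau$. This shows that $\sup_{i\ge3}\|X_i^N\|_T=\|X_3^N\|_T\prob0$ and, by the same two propositions, that
\begin{equation}\label{eq:approx}
\|Z^N-\Phi(Y^N)\|_T\le5e^{5T}\|\varepsilon^N\|_T\prob0 .
\end{equation}
As $T$ is arbitrary, \eqref{eq:cmt} and \eqref{eq:approx} together imply $Z^N\dist(X_1,X_2,U)$ in $D^3$.
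\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:error}]
By \eqref{eq:before}, both integrands in \eqref{eq:mart} are at most $N^{2/3}$ before time $\tau$. Doob's inequality gives
\[
\E\|M_j\|_\tau^2\le4\,\E\langle M_j\rangle(\tau)\le4TN^{2/3},
\]
and hence $\E\|M_j\|_\tau\le2\sqrt T\,N^{1/3}$ for $j=1,2$.

Let $\sigma_k$ be the time of the $k$th jump of $K$, or $\infty$ if there is none. By (A1), collisions occur only at these times. Whether $\sigma_k\le\tau$ is determined before the task arriving at $\sigma_k$ is assigned. If $\sigma_k\le\tau$, then \eqref{eq:before} gives
\[
k-1=K(\sigma_k-)\le N^{2/3}\qquad\text{and}\qquad Q_2(\sigma_k-)\le N^{2/3}.
\]
So at most $N^{2/3}+1$ values of $k$ can contribute to $R(\tau)$, and by (A2) each contributes with probability at most $N^{2/3}/N$. Therefore $\E R(\tau)\le(N^{2/3}+1)N^{-1/3}\le2N^{1/3}$.
\end{proof}

\begin{remark}\label{rem:rate}
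The same computation gives sharper error bounds. Replace the level $N^{1/6}$ in the definition of $\tau$ by a constant $h$. The proof of Lemma~\ref{lem:error} then gives $\E\|M_j\|_\tau\le2\sqrt{hT}\,N^{1/4}$ and $\E R(\tau)\le h^2+h$. Since $\|Z^N\|_T$ is now known to be tight, $\mathbb P(\tau<T)$ is uniformly small for large $h$. Thus $R(T)$, and with it the number of tasks lost in $[0,T]$, is tight under any sequence of admissible policies. If moreover $N^{1/4}X_3^N(0)$ is tight, then so is $N^{1/4}\|Z^N-\Phi(Y^N)\|_T$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have derived the common diffusion limit of the JIQ($d$) policies, including JSQ, from the three balance relations \eqref{eq:balance}, a Lipschitz map and one error estimate. The proof also shows where each assumption on the policy is used. Priority for idle servers produces the reflection, while the rule for choosing among busy servers enters only through the number of collisions. Universality then takes the pathwise form \eqref{eq:approx}: when driven by the same arrivals and clocks from the same initial state, all admissible policies stay close to the single process $\Phi(Y^N)$.

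The argument concerns bounded time intervals, as the constant in \eqref{eq:lip} grows with $t$. Convergence of stationary distributions calls for different estimates, for which we refer to \cite{Braverman20,You26}.

\end{document}
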